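\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}{\mathord{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{againA}{Theorem \ref{thm:arith}}
\newtheorem*{againB}{Theorem \ref{thm:degree}}
\newtheorem*{againC}{Theorem \ref{thm:primes}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Arithmetic in the C.E.\ Separation Degrees]
{Interpreting Arithmetic in the Computably Enumerable Separation Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

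\begin{abstract}
We determine the complexity of the lattice of separation degrees of disjoint pairs of c.e.\ sets. We show that the standard model of arithmetic is interpretable in this lattice without parameters, so that its first-order theory is computably isomorphic to true arithmetic. This answers a question left open by Dvornikov and Rybina in 1990 and recently raised again by Bazhenov. We also show that the least degree of a presentation of the lattice is $\zero'''$. Both results hold above every incomplete separation degree.
\end{abstract}

\maketitle

\section{Introduction}

The objects studied here are disjoint pairs of computably enumerable (c.e.) sets. They turn up wherever a search can end in one of two ways, the standard example being the provable and the refutable sentences of a consistent c.e.\ theory. The sets which separate such a pair form a separating $\Pi^0_1$ class. To compare how hard two pairs are to separate, Ershov introduced the natural analogue of many-one reducibility.

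\begin{definition}[Ershov \cite{Er}]
Let $(A_0,A_1)$ and $(B_0,B_1)$ be pairs of disjoint nonempty sets. We write $(A_0,A_1)\le_{\sm}(B_0,B_1)$ if there is a total computable function $f$ with $f(A_0)\subseteq B_0$ and $f(A_1)\subseteq B_1$. The induced degrees are the \emph{separation degrees}.
\end{definition}

Dvornikov and Rybina \cite{DR} showed that the separation degrees form a dense distributive lattice $L_{\sm}$. The degrees of pairs of c.e.\ sets form a countable sublattice, which is denoted by $L^0_{\sm}$ in \cite{Ba} and which we call $\LL$. Its least element $\zero$ consists of the computably separable pairs, and it has a greatest element $\one$, the degree of the effectively inseparable pairs.

A basic problem about any degree structure is to find the complexity of its first-order theory. The answer is true arithmetic for the c.e.\ Turing degrees (see \cite{NSS}), for the c.e.\ many-one degrees (Nies \cite{Ni}), and for the Medvedev degrees of $\Pi^0_1$ classes (Shafer \cite{Sh}). Dvornikov and Rybina left the problem open for both $L_{\sm}$ and $\LL$. Rybina proved in 1990 that the theory of $\LL$ is hereditarily undecidable; see the account in \cite{Ba}. The case of the larger lattice was settled only recently.

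\begin{theorem}[Bazhenov \cite{Ba}]
The theory of $L_{\sm}$ is computably isomorphic to true second-order arithmetic.
\end{theorem}

Bazhenov represents numbers by join-irreducible degrees. He obtains the standard model because \emph{every} subset of a suitable antichain is coded by some degree, so that full induction can be expressed. No such argument is available in a countable lattice, and he leaves the c.e.\ case open.

\begin{question}[\cite{DR,Ba}]\label{q:main}
Is the theory of $\LL$ computably isomorphic to true first-order arithmetic?
\end{question}

\subsection{Our Results}
We answer Question~\ref{q:main} positively, in a strong form. For $a\in\LL$ let $\LL_a$ be the interval $[a,\one]$ of $\LL$, so that $\LL=\LL_{\zero}$.

\begin{theorem}\label{thm:arith}
There is a single list of formulas which, for every $a<\one$, interprets $(\N,+,\times)$ in $\LL_a$ without parameters. The theory of each such $\LL_a$, and in particular that of $\LL$, is computably isomorphic to true arithmetic.
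\end{theorem}

We can also say exactly how hard it is to present these lattices. A \emph{presentation} of a countably infinite lattice is a copy with domain $\w$, and its degree is the Turing degree of its two operations.

\begin{theorem}\label{thm:degree}
For every $a<\one$, the lattice $\LL_a$ has a presentation computable from $\zero'''$, and every presentation of $\LL_a$ computes $\zero'''$.
\end{theorem}

There are two obstacles to Theorem~\ref{thm:arith}. The first is to define even one standard model using parameters. It is natural to take as numbers the summands of an infinite join of join-irreducible pairs. But a computable set which takes a little from each summand might yield a further join-irreducible piece of the join, and this would behave like a nonstandard number. The second obstacle is to recognize the standard models among all the coded ones. For this we need to compare models given by arbitrary parameters.

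One construction, given in \S\ref{sec:primes}, removes both obstacles. For a uniformly c.e.\ sequence of pairs $(r_j)_{j\in\w}$ and a computable set $J$, write $r_J$ for the uniform join $\bigoplus_{j\in J}r_j$.

\begin{theorem}\label{thm:primes}
Let $u_0,\dots,u_d$ and $v_0,\dots,v_d$ be c.e.\ pairs with $u_i\not\le v_i$ for each $i\le d$. There is a uniformly c.e.\ sequence of pairs $(r_j)_{j\in\w}$ such that:
\begin{itemize}
\item[(i)] If $J$ is computable and $r_J\le x\vee y$, then either $r_j\le x$ for some $j\in J$, or $r_J\le y$.
\item[(ii)] For every $i\le d$ and every nonempty finite $F$,
\[
u_i\wedge\bigwedge_{j\in F}r_j\ \not\le\ v_i\vee r_{\w\setminus F}.
\]
\end{itemize}
\end{theorem}

The proof resembles an argument of Cholak, Downey, Greenberg and Turetsky \cite{CDGT}. For each c.e.\ degree $\mathbf c$, they build a pair whose separators of c.e.\ degree have exactly the degrees $\mathbf c$ and $\zero'$. They handle a computation of an unwanted separator by assigning it one witness for each number $m$. The witness is blocked from one side of the pair, and is put into the other side if $m$ enters the halting set. Thus either the computation is wrong or its oracle is complete. (This is a form of the coding strategy of Sacks \cite{Sa}.) We handle an unwanted reduction by a similar combination of coding and blocking, with $u_i$ in place of the halting set: either the reduction is wrong, or $u_i\le v_i$.

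The new point is that blocking can be combined with (i). We obtain (i) from numbers which consult a computable set before deciding which other number to copy. Left to themselves, such numbers would make every $r_j$ complete, and it is the blocking that prevents this. The case distinction which yields (i) is in the spirit of Lachlan's argument \cite{La} that the complete c.e.\ many-one degree is not a join of two smaller ones. Like the successive attempts at a separator in \cite{CDGT}, it is nonuniform: the failure of one reduction supplies the parameter for another.

The coding in \S\ref{sec:arith} follows established lines. Representing numbers by irreducible components of a parameter, and relations by lattice inequalities, is the method of \cite{Ba} and, dually, of \cite{Sh}. Comparison maps between coded models are used in \cite{NSS}, and we follow \cite{Sh} in building finite ones from an auxiliary family of degrees. Theorem~\ref{thm:degree}, proved in \S\ref{sec:pres}, is the analogue of Shafer's theorem that the Medvedev lattice of $\Pi^0_1$ classes has degree $\zero'''$.

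We do not know whether Theorem~\ref{thm:arith} extends to all nontrivial intervals of~$\LL$.

\section{Independent Primes}\label{sec:primes}

It is convenient to view a c.e.\ pair $(A_0,A_1)$ as the partial computable function with value $i$ on $A_i$. From now on a \emph{pair} is any partial computable $\{0,1\}$-valued function on a computable set of \emph{points}. A \emph{reduction} of $x$ to $y$ is a total computable map $h$ which sends each point of $x$ either to a point of $y$ or to one of two \emph{constants}, with values $0$ and $1$, in such a way that $h(n)$ has value $x(n)$ whenever $x(n)$ is defined. We write $x\le y$ if there is such a map.

For pairs taking both values this is $\le_{\sm}$, since a constant can be replaced by a fixed point with the same value. The pairs of degree $\zero$ are those with a total computable extension, and we call them \emph{separable}. Every pair which omits a value is separable, so our convention adds no new degrees. A reduction which is wrong at finitely many points can be corrected using constants. We use the same letter for a pair and its degree.

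The join $x\vee y$ is the disjoint union of $x$ and $y$. The meet $x\wedge y$ is their product: its points are the $(m,n)$ with $m$ a point of $x$ and $n$ a point of $y$, and $(m,n)$ has value $\varepsilon$ iff $x(m)=y(n)=\varepsilon$. The uniform join of a sequence is again the disjoint union. Both lattice operations are computable on indices, and the relation $\le$ is $\Sigma^0_3$ on indices.

For a computable set $R$ of points of $w$, let $w\uhr R$ be the restriction of $w$ to $R$, and let $\overline R$ be the set of remaining points. By looking at the summand into which a reduction sends each point, we see that
\begin{equation}\label{eq:split}
w\le x\vee y\ \Longrightarrow\ w\uhr R\le x\text{ and }w\uhr\overline R\le y\text{ for some computable }R.
\end{equation}

\begin{againC}
Let $u_0,\dots,u_d$ and $v_0,\dots,v_d$ be c.e.\ pairs with $u_i\not\le v_i$ for each $i\le d$. There is a uniformly c.e.\ sequence of pairs $(r_j)_{j\in\w}$ such that:
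\begin{itemize}
\item[(i)] If $J$ is computable and $r_J\le x\vee y$, then either $r_j\le x$ for some $j\in J$, or $r_J\le y$.
\item[(ii)] For every $i\le d$ and every nonempty finite $F$, we have $u_i\wedge\bigwedge_{j\in F}r_j\not\le v_i\vee r_{\w\setminus F}$.
\end{itemize}
\end{againC}

\begin{proof}
We may assume that the points of each $u_i$ are the natural numbers. The points of $r_j$ will be the \emph{terms of colour $j$}. These form a set $T_j$, generated as follows:
\begin{itemize}
\item For all $k,t,m\in\w$, the tuple $\seq{j,k,t,m}$ is in $T_j$. It is called a \emph{witness}, and has \emph{rank} $k$.
\item For all $e\in\w$ and $p,q\in T_j$, the expression $[e,p,q]$ is in $T_j$. It is called a \emph{switch}, and has rank $e$, whatever the ranks of $p$ and $q$.
\end{itemize}
We identify terms with numbers by an effective coding in which $\seq{j,k,t,m}>t$. Put $T_J=\bigcup_{j\in J}T_j$. We build one partial computable function $r$ on $T_\w$ and let $r_j=r\uhr T_j$, so that we can identify $r_J$ with $r\uhr T_J$. During the construction a term without a value may be \emph{blocked}, after which it never receives one.

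List effectively all triples $(i,F,h)$ with $i\le d$, $F$ nonempty and finite, and $h$ partial computable. The requirements are these, where $\simeq$ means that both sides are undefined or both are defined and equal.
\begin{itemize}
\item[$S_e$:] If $\varphi_e$ is the characteristic function of a set $R$, then for all but finitely many switches $\sigma=[e,p,q]$ we have $r(\sigma)\simeq r(p)$ if $\sigma\notin R$, and $r(\sigma)\simeq r(q)$ if $\sigma\in R$.
\item[$N_k$:] For the $k$th triple $(i,F,h)$, the function $h$ is not a reduction of $u_i\wedge\bigwedge_{j\in F}r_j$ to $v_i\vee r_{\w\setminus F}$.
\end{itemize}

The requirements $N_k$ give (ii). Let us see that the $S_e$ give (i). Suppose $r_J\le x\vee y$. By \eqref{eq:split} there is a computable $R\subseteq T_J$ with $r\uhr R\le x$ and $r\uhr(T_J\setminus R)\le y$. Let $\varphi_e$ be the characteristic function of $R$, and let $X$ be the finite set of exceptions allowed by $S_e$.

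\smallskip

{\em Case 1.} For every $p\in T_J$ there is a $q$ of the same colour with $[e,p,q]\notin R\cup X$.

Send $p$ to the first such switch. It lies in $T_J\setminus R$ and copies $p$. Hence $r_J\le r\uhr(T_J\setminus R)\le y$.

\smallskip

{\em Case 2.} There are $j\in J$ and $p\in T_j$ such that $[e,p,q]\in R\cup X$ for all $q\in T_j$.

Fix these, and send $q\in T_j$ to $[e,p,q]$. For all but finitely many $q$, this switch lies in $R\setminus X$ and so copies $q$. Hence $r_j\le r\uhr R\le x$.

\smallskip

{\em Strategy for $S_e$:} At stage $s$, consider each switch $\sigma=[e,p,q]\le s$ which is unblocked and has no value, and for which $\varphi_{e,s}(n)$ has converged to $0$ or $1$ for all $n\le\sigma$. We say that $\sigma$ \emph{selects} $p$ if $\varphi_e(\sigma)=0$, and selects $q$ otherwise. If the selected term has a value, give $\sigma$ the same value.

\smallskip

{\em Strategy for $N_k$:} Let $(i,F,h)$ be the $k$th triple, and call $v_i\vee r_{\w\setminus F}$ the \emph{target}. The strategy keeps two numbers $t$ and $\ell$, both initially $0$. When it is initialized at stage $s$, we set $t=s$ and $\ell=0$. For $m\in\w$ let
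\[
y_m=\bigl(m,\ (\seq{j,k,t,m})_{j\in F}\bigr),
\]
which is a point of $u_i\wedge\bigwedge_{j\in F}r_j$. At stage $s$ the strategy does the following.
\begin{enumerate}
\item For each $m\le\ell$ such that $u_i(m)$ has converged, give the value $u_i(m)$ to the witnesses $\seq{j,k,t,m}$ with $j\in F$, if they do not have it already.
\item Check whether, for every $m\le\ell$, both of the following hold at this stage:
\begin{itemize}
\item $h(y_m)$ has converged to a constant or to a point of the target; and
\item if $u_i(m)$ has converged, then $h(y_m)$ has the value $u_i(m)$.
\end{itemize}
If so, call $s$ \emph{$k$-expansionary}. Increase $\ell$ by one, block every term $\le s$ of rank greater than $k$ which has no value, and initialize every $N_{k'}$ with $k'>k$.
\end{enumerate}

\smallskip

{\em Construction:} At stage $s$ we run the strategies $S_e$ for $e<s$, and then the strategies $N_k$ for $k<s$ in increasing order of $k$.

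\smallskip

{\em Verification:} If $\seq{j,k,t,m}$ is blocked at stage $s$, then $s>t$ and $N_k$ is initialized at that moment. So Step (1) never tries to give a value to a blocked term, and $r$ is a well-defined partial computable function.

\begin{claim}\label{cl:finite}
For each $k$ there are only finitely many $k$-expansionary stages.
\end{claim}

\begin{proof}
Assume the claim for all $k'<k$. Then only finitely many witnesses of rank less than $k$ receive values, and $N_k$ is initialized only finitely often. Define the points $y_m$ using the final value of $t$.

Suppose there are infinitely many $k$-expansionary stages. Then $\ell$ tends to infinity, so each $m$ passes the test in Step (2) at arbitrarily late stages. Hence $m\mapsto h(y_m)$ is a reduction of $u_i$ to $v_i\vee r_{\w\setminus F}$. We show that $r_{\w\setminus F}$ is separable. This gives $u_i\le v_i$, a contradiction.

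We define a total computable $\rho\colon T_{\w\setminus F}\to\{0,1\}$ by recursion on the formation of terms. Let $\sigma\in T_{\w\setminus F}$.
\begin{itemize}
\item Suppose $\sigma$ has rank greater than $k$. By the end of the first $k$-expansionary stage $s\ge\sigma$, it either has a value or is blocked. Let $\rho(\sigma)$ be its value in the first case, and $0$ in the second.
\item Suppose $\sigma$ is a witness of rank at most $k$. Only finitely many such terms in $T_{\w\setminus F}$ receive values, because $N_k$ gives values only to witnesses with colour in $F$. We read $\rho(\sigma)$ from a finite table of these values, using $0$ for terms not in the table.
\item Suppose $\sigma$ is a switch of rank $e\le k$, and $\varphi_e$ is not a total $\{0,1\}$-valued function. By the convergence condition in the strategy for $S_e$, only finitely many switches of rank $e$ receive values. We again use a finite table.
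\item Suppose $\sigma=[e,p,q]$ with $e\le k$, and $\varphi_e$ is total and $\{0,1\}$-valued. Let $\rho(\sigma)$ be $\rho(p)$ if $\varphi_e(\sigma)=0$, and $\rho(q)$ otherwise. Note that $p$ and $q$ have the same colour as $\sigma$.
\end{itemize}
This definition uses only finitely much noncomputable information, namely the tables and the knowledge of which of $\varphi_0,\dots,\varphi_k$ are total and $\{0,1\}$-valued. So $\rho$ is computable. A switch can only receive the value of the term it selects, and so induction on terms shows that $\rho$ extends $r_{\w\setminus F}$.
\end{proof}

\begin{claim}
Every requirement is met.
\end{claim}

\begin{proof}
Terms of rank $e$ are blocked only at $k$-expansionary stages with $k<e$. By Claim~\ref{cl:finite}, only finitely many of them are ever blocked. If $\varphi_e$ is a characteristic function, every other switch of rank $e$ copies the term it selects. So $S_e$ is met.

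By Claim~\ref{cl:finite}, the numbers $t$ and $\ell$ of the strategy for $N_k$ reach final values. Suppose $h$ is a reduction of $u_i\wedge\bigwedge_{j\in F}r_j$ to the target. If $m\le\ell$ and $u_i(m)$ is defined, then Step (1) ensures that $y_m$ has the value $u_i(m)$, and hence so does $h(y_m)$. As $h$ is total, the test in Step (2) succeeds at all sufficiently late stages. This contradicts the choice of $\ell$, so $N_k$ is met.
\end{proof}

We saw above that the requirements imply (i) and (ii).
\end{proof}

\section{True Arithmetic}\label{sec:arith}

Fix $a<\one$. In this section and the next, degrees range over $\LL_a$ unless they come from Theorem~\ref{thm:primes}. All our definitions are first-order in $(\LL_a,\le)$, by formulas which do not depend on $a$.

\begin{definition}
A degree $p>a$ is \emph{prime} if $p\le x\vee y$ implies $p\le x$ or $p\le y$. A prime $p$ is a \emph{component} of $w$ if there is a $y$ with $w=p\vee y$ and $p\not\le y$. Let $C(w)$ be the set of components of $w$.
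\end{definition}

The following observation is as in \cite{Ba}.

\begin{lemma}\label{lem:anti}
The set $C(w)$ is an antichain. No component of $w$ lies below the join of $a$ and finitely many other components of $w$.
\end{lemma}

\begin{proof}
Let $p\le q$ be components of $w$, and write $w=p\vee y$ with $p\not\le y$. Then $q\not\le y$, and $q\le p\vee y$. Since $q$ is prime, $q\le p$. The second statement follows from the first by primeness.
\end{proof}

Whenever we apply Theorem~\ref{thm:primes}, we include $(\one,a)$ among the $(u_i,v_i)$. The resulting sequence then satisfies
\begin{equation}\label{eq:indep}
\bigwedge_{j\in F}r_j\not\le a\vee r_{\w\setminus F}\qquad\text{for every nonempty finite }F.
\end{equation}
Given such a sequence, a computable set $J$, and a computable family $\EE$ of nonempty finite sets, we put
\[
p_j=a\vee r_j,\qquad w_J=a\vee r_J,\qquad g_\EE=a\vee\bigoplus_{E\in\EE}\ \bigwedge_{j\in E}r_j.
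\]

\begin{lemma}\label{lem:comp}
The degrees $p_j$ are distinct primes, and the following hold.
\begin{itemize}
\item[(a)] $C(w_J)=\{p_j : j\in J\}$.
\item[(b)] For nonempty finite $F$, we have $\bigwedge_{j\in F}p_j\le g_\EE$ iff some member of $\EE$ is a subset of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:indep}, $p_j\not\le w_{\w\setminus\{j\}}$. So the $p_j$ are distinct and strictly above $a$. They are prime by Theorem~\ref{thm:primes}(i), applied to singletons.

(a) If $j\in J$, then $w_J=p_j\vee w_{J\setminus\{j\}}$ shows that $p_j$ is a component of $w_J$. Conversely, let $q$ be a component, with $w_J=q\vee y$ and $q\not\le y$. Since $a\le y$, we have $r_J\not\le y$. By Theorem~\ref{thm:primes}(i), $p_j\le q$ for some $j\in J$. By Lemma~\ref{lem:anti}, $q=p_j$.

(b) By distributivity, $\bigwedge_{j\in F}p_j=a\vee\bigwedge_{j\in F}r_j$. This is below $g_\EE$ if some $E\in\EE$ is a subset of $F$. If there is no such $E$, send each point of the summand $\bigwedge_{j\in E}r_j$ to its coordinate at the least $j\in E\setminus F$. This shows that $g_\EE\le a\vee r_{\w\setminus F}$, and \eqref{eq:indep} applies.
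\end{proof}

Next we compare the components of arbitrary degrees. For parameters $t,g,g'$, define
\[
x\sim_{t,g,g'}x'\iff(\exists p\in C(t))\ [\,x\wedge p\le g\ \text{ and }\ x'\wedge p\le g'\,].
\]

\begin{lemma}\label{lem:match}
Let $x_0,\dots,x_n$ be distinct components of $w$, and let $x'_0,\dots,x'_n$ be distinct components of $w'$. There are $t,g,g'$ such that for all $i,j\le n$, we have $x_i\sim_{t,g,g'}x'_j$ iff $i=j$.
\end{lemma}

\begin{proof}
Let $v_i=a\vee\bigvee_{k\ne i}x_k$, and define $v'_i$ in the same way from the $x'_k$. By Lemma~\ref{lem:anti}, $x_i\not\le v_i$ and $x'_i\not\le v'_i$. Apply Theorem~\ref{thm:primes} to the list consisting of $(\one,a)$, all the $(x_i,v_i)$, and all the $(x'_i,v'_i)$. Put
\[
t=w_{\{0,\dots,n\}},\qquad g=\bigvee_{k\le n}(x_k\wedge p_k),\qquad g'=\bigvee_{k\le n}(x'_k\wedge p_k).
\]
By Lemma~\ref{lem:comp}, $C(t)=\{p_0,\dots,p_n\}$.

Clearly $x_i\wedge p_i\le g$. If $j\ne i$, then
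\[
g\le v_i\vee r_i\le v_i\vee r_{\w\setminus\{j\}},
\]
and so $x_i\wedge p_j\not\le g$ by Theorem~\ref{thm:primes}(ii) with $F=\{j\}$. Thus $x_i\wedge p_j\le g$ iff $i=j$. In the same way, $x'_i\wedge p_j\le g'$ iff $i=j$, and the lemma follows.
\end{proof}

\begin{againA}
There is a single list of formulas which, for every $a<\one$, interprets $(\N,+,\times)$ in $\LL_a$ without parameters. The theory of each such $\LL_a$, and in particular that of $\LL$, is computably isomorphic to true arithmetic.
\end{againA}

\begin{proof}
Consider a tuple $\pi=(w^0,w^1,w^2,g_=,g_+,g_\times)$ of degrees. For $x,y,z\in C(w^0)$, declare that $x+y=z$ if there are $y',z'\in C(w^1)$ and $y'',z''\in C(w^2)$ such that
\[
y\wedge y'\wedge y''\le g_=,\qquad z\wedge z'\wedge z''\le g_=,\qquad x\wedge y'\wedge z''\le g_+.
\]
Define $x\times y=z$ in the same way, with $g_\times$ in place of $g_+$.

Call $\pi$ a \emph{code} if these relations are the graphs of operations which make $C(w^0)$ a model $M_\pi$ of $\mathrm{PA}^-$, the finitely axiomatized theory of nonnegative parts of discretely ordered rings. Here zero, one and the order of $M_\pi$ are defined from $+$ and $\times$ as usual. Being a code is a first-order property of $\pi$. In any model of $\mathrm{PA}^-$ the standard numbers form an initial segment. So if $[0,m]_\pi$ denotes the initial segment of $M_\pi$ ending with $m$, then $m$ is standard iff $[0,m]_\pi$ is finite.

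\begin{claim}\label{cl:std}
There is a code $\pi_0$ with $M_{\pi_0}\cong(\N,+,\times)$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{thm:primes} to $(\one,a)$. For $i<3$ let $w^i=w_{\{3n+i\,:\,n\in\w\}}$. For a computable $Q\subseteq\w^3$ let
\[
\EE(Q)=\bigl\{\{3l,\,3m+1,\,3n+2\} : (l,m,n)\in Q\bigr\}.
\]
By Lemma~\ref{lem:comp}, $C(w^i)=\{p_{3n+i}:n\in\w\}$, and
\[
p_{3l}\wedge p_{3m+1}\wedge p_{3n+2}\le g_{\EE(Q)}\iff(l,m,n)\in Q.
\]
Let $g_=$, $g_+$ and $g_\times$ be the degrees $g_{\EE(Q)}$ for the relations $l=m=n$, $l+m=n$ and $lm=n$ respectively. Then $n\mapsto p_{3n}$ is the required isomorphism.
\end{proof}

For codes $\pi,\pi'$ and elements $m\in M_\pi$ and $m'\in M_{\pi'}$, write $(\pi,m)\approx(\pi',m')$ if there are $t,g,g'$ such that the restriction of $\sim_{t,g,g'}$ to $[0,m]_\pi\times[0,m']_{\pi'}$ is a bijection between these two sets. This relation is first-order definable. By counting and Lemma~\ref{lem:match},
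\begin{equation}\label{eq:same}
\text{for standard $m$:}\quad(\pi,m)\approx(\pi',m')\iff m'\text{ is the same standard number as }m.
\end{equation}

\begin{claim}
An element $m$ of $M_\pi$ is standard iff for every code $\pi'$ there is an $m'\in M_{\pi'}$ with $(\pi,m)\approx(\pi',m')$.
\end{claim}

\begin{proof}
If $m$ is standard, use \eqref{eq:same}. If it is not, then $[0,m]_\pi$ is infinite, while every $[0,m']_{\pi_0}$ is finite by Claim~\ref{cl:std}. So the condition fails for $\pi'=\pi_0$.
\end{proof}

The set of all $(\pi,m)$ with $\pi$ a code and $m$ standard in $M_\pi$ is therefore definable without parameters. By \eqref{eq:same} and Claim~\ref{cl:std}, the relation $\approx$ is an equivalence relation on this set, with exactly one class for each natural number. The class of $(\pi_3,m_3)$ is the sum of the classes of $(\pi_1,m_1)$ and $(\pi_2,m_2)$ iff there are $n_1,n_2\in M_{\pi_3}$ such that $(\pi_i,m_i)\approx(\pi_3,n_i)$ for $i=1,2$ and $n_1+n_2=m_3$ in $M_{\pi_3}$. Products are defined in the same way. This is the desired interpretation.

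It follows that true arithmetic is many-one reducible to the theory of $\LL_a$. The converse reduction exists because $\le$ is arithmetical on indices. By padding sentences we can make both reductions one-one, and Myhill's isomorphism theorem applies.
\end{proof}

\section{Presentations}\label{sec:pres}

We now show that $\zero'''$ can be read from any copy of $\LL_a$. Fix the sequence $(r_j)$ given by Theorem~\ref{thm:primes} for $(\one,a)$, and keep the notation of Lemma~\ref{lem:comp}. We may assume that the points of each $r_j$ are the natural numbers. Write $w=w_\w$ and $v_n=w_{\w\setminus\{n\}}$. Thus $w=p_n\vee v_n$ and $r_n\not\le v_n$.

The first step is to code a $\Sigma^0_3$ set by a single degree. This is another use of blocking.

\begin{lemma}\label{lem:sigma3}
For every $\Sigma^0_3$ set $S$ there is a $z\in\LL_a$ such that $p_n\le z$ for all $n\in S$, and $p_n\not\le z\vee v_n$ for all $n\notin S$.
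\end{lemma}

\begin{proof}
Fix a computable $f$ such that $n\in S$ iff $W_{f(n,i)}$ is infinite for some $i$. Uniformly in $n$, we build a pair $z_n$ whose points are the $(i,m)\in\w^2$. The constructions for different $n$ do not interact.

\smallskip

{\em Copying:} At stage $s$, give the value $r_n(m)$ to each unblocked point $(i,m)$ with $i,m\le s$ such that $r_n(m)$ has converged and $m<|W_{f(n,i),s}|$.

\smallskip

{\em Strategy $k$:} The strategy keeps a number $\ell$, initially $0$. At each stage $s>k$, it checks whether for every $m\le\ell$, the computation $\varphi_k(m)$ has converged to a constant or to a point of $v_n\vee z_n$, and whether that output has the value $r_n(m)$ in case $r_n(m)$ has converged. If so, the strategy \emph{acts}. It increases $\ell$ by one, and blocks every point $(i,m)$ with $k<i\le s$ and $m\le s$ which has no value.

\smallskip

{\em Verification:} Strategy $k$ acts infinitely often iff $\varphi_k$ is a reduction of $r_n$ to $v_n\vee z_n$. We claim that this does not happen if $W_{f(n,i)}$ is finite for all $i\le k$. In that case only finitely many points $(i,m)$ with $i\le k$ receive values. If the strategy acted infinitely often, then for any other point we could find a stage by which it has a value or is blocked. So $z_n$ would be separable, giving $r_n\le v_n$, which is false.

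If $n\notin S$, the claim applies to every $k$, and so $r_n\not\le v_n\vee z_n$. If $n\in S$, let $i$ be least with $W_{f(n,i)}$ infinite. The strategies $k<i$ act finitely often, and no other strategy blocks a point $(i,m)$. So $z_n(i,m)\simeq r_n(m)$ for all but finitely many $m$, and $r_n\le z_n$.

Let $z=a\vee\bigoplus_n z_n$. Then $p_n\le z$ for $n\in S$. The map $(i,m)\mapsto m$ reduces $z_j$ to $r_j$ for every $j$, and so $z\le v_n\vee z_n$ for every $n$. Hence $p_n\not\le z\vee v_n$ for $n\notin S$.
\end{proof}

\begin{againB}
For every $a<\one$, the lattice $\LL_a$ has a presentation computable from $\zero'''$, and every presentation of $\LL_a$ computes $\zero'''$.
\end{againB}

\begin{proof}
The oracle $\zero'''$ decides $\le$ on indices. It can therefore list the least indices of the degrees in $\LL_a$ and compute the lattice operations on them. This gives the upper bound.

For the lower bound, let $z$ be given by Lemma~\ref{lem:sigma3} for $S=\emptyset'''$. For $i<2$ let $g_i=g_{\EE_i}$, where $\EE_i=\{\{k,k+1\} : k\equiv i \pmod 2\}$. By Lemma~\ref{lem:comp}(b),
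\begin{equation}\label{eq:next}
p_k\wedge p_j\le g_{k\bmod 2}\iff j=k+1.
\end{equation}

Call a sequence $(x_0,y_0),\dots,(x_n,y_n)$ from $\LL_a^2$ an \emph{$n$-chain} if:
\begin{itemize}
\item $x_0=p_0$;
\item $w\le x_k\vee y_k$ and $w\not\le y_k$ for all $k\le n$; and
\item $x_k\wedge x_{k+1}\le g_{k\bmod 2}$ for all $k<n$.
\end{itemize}
One example is the \emph{canonical} $n$-chain, in which $x_k=p_k$ and $y_k=v_k$.

\begin{claim}\label{cl:chain}
Every $n$-chain has $p_n\le x_n$ and $v_n\le y_n$.
\end{claim}

\begin{proof}
We show by induction on $k\le n$ that $p_j\le x_k$ iff $j=k$. For $k=0$ this follows from \eqref{eq:indep}. Assume it for some $k<n$. Since $w\le x_{k+1}\vee y_{k+1}$ and $w\not\le y_{k+1}$, Theorem~\ref{thm:primes}(i) gives some $j$ with $p_j\le x_{k+1}$. Any such $j$ satisfies $p_k\wedge p_j\le g_{k\bmod 2}$, so $j=k+1$ by \eqref{eq:next}.

In particular $p_n\le x_n$, and no $r_j$ with $j\ne n$ is below $x_n$. As $r_{\w\setminus\{n\}}\le x_n\vee y_n$, Theorem~\ref{thm:primes}(i) gives $r_{\w\setminus\{n\}}\le y_n$. Hence $v_n\le y_n$.
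\end{proof}

Now take any presentation of $\LL_a$, and fix the numbers which represent $p_0$, $w$, $z$, $g_0$ and $g_1$ in it. Given $n$, use the presentation to search for an $n$-chain satisfying one of the conditions
\[
x_n\le z\qquad\text{or}\qquad w\not\le z\vee y_n.
\]
The search halts, because the canonical chain satisfies the first condition if $n\in S$, and the second if $n\notin S$.

If the chain we find satisfies the first condition, then $p_n\le z$ by Claim~\ref{cl:chain}, and so $n\in S$. If it satisfies the second, then $n\notin S$, since otherwise $w=p_n\vee v_n\le z\vee y_n$. So the presentation computes $S=\emptyset'''$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} N.~Bazhenov, \emph{On the theory of separation degrees}, preprint (2026), arXiv:2611.39962.

\bibitem{CDGT} P.~Cholak, R.~Downey, N.~Greenberg and D.~Turetsky, \emph{Realizing computably enumerable degrees in separating classes}, arXiv preprint (2020).

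\bibitem{DR} S.~G.~Dvornikov and T.~V.~Rybina, \emph{Denseness properties of the lattice of separation degrees}, Siberian Math. J. \textbf{31} (1990), 52--57.

\bibitem{Er} Yu.~L.~Ershov, \emph{On index sets}, Siberian Math. J. \textbf{11} (1970), 246--258.

\bibitem{La} A.~H.~Lachlan, \emph{A note on universal sets}, J. Symbolic Logic \textbf{31} (1966), 573--574.

\bibitem{Ni} A.~Nies, \emph{The last question on recursively enumerable $m$-degrees}, Algebra and Logic \textbf{33} (1994), 307--314.

\bibitem{NSS} A.~Nies, R.~A.~Shore and T.~A.~Slaman, \emph{Interpretability and definability in the recursively enumerable degrees}, Proc. London Math. Soc. (3) \textbf{77} (1998), 241--291.

\bibitem{Sa} G.~E.~Sacks, \emph{The recursively enumerable degrees are dense}, Ann. of Math. (2) \textbf{80} (1964), 300--312.

\bibitem{Sh} P.~Shafer, \emph{Coding true arithmetic in the Medvedev degrees of $\Pi^0_1$ classes}, Ann. Pure Appl. Logic \textbf{163} (2012), 321--337.

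\end{thebibliography}

\end{document}
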